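\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\frR}{\mathfrak{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\bd}{\mathsf{bd}}

\title{Tilting a flat wall with a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The framework of Sau, Stamoulis, and Thilikos for the Flat Wall Theorem rests on two linear-time algorithms. One makes a wall inside a flat wall flat by changing only its perimeter, and the other makes a flat wall regular. We derive both from one short lemma on cutting a rendition along a closed curve. The original statements need correcting: read literally, both fail on a planar graph with sixteen vertices, and the first also needs a hypothesis on the wall, which every subwall satisfies. We give the counterexamples and prove the corrected statements.
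\end{abstract}

\section{Introduction}

The Flat Wall Theorem of Robertson and Seymour~\cite{RS} says that a graph with a large wall and no large clique minor has, after the removal of a few vertices, a large wall that is \emph{flat}. In the version of Kawarabayashi, Thomas, and Wollan~\cite{KTW}, flatness is witnessed by a \emph{rendition}. This is a drawing in a disk of the part of the graph that contains the wall, its \emph{compass}, in which pieces with at most three attachments are left undrawn. Algorithms often move from a flat wall to one of its subwalls, and then they need a new witness.

\subsection{The flatness of subwalls}

Sau, Stamoulis, and Thilikos~\cite{SST} noticed that flatness in the sense of~\cite{KTW} is not inherited by subwalls. Their remedy consists of the following two statements, which are the main results of their paper (Theorems~5 and~6; we follow the arXiv version). The terms are defined in Section~\ref{sec:def}.
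\begin{itemize}
\item[(I)] Given a flatness pair $(W,\frR)$ and a normal wall $W'$ of its compass, a $W'$-tilt of $(W,\frR)$ can be found in linear time.
\item[(II)] Given a flatness pair, a regular flatness pair of the same height, whose compass is contained in the given one, can be found in linear time.
\end{itemize}

The later treatments that we know of use other notions of flatness. Arnon~\cite{Arnon} observed that edges between vertices of the separator can obstruct flatness, and proved that a weaker notion passes to subwalls. Gorsky, Seweryn, and Wiederrecht~\cite{GSW} treat submeshes under a notion that involves neither a separation nor pegs. We know of no argument for (I) and (II) other than the original one.

\subsection{Our contribution}

\paragraph{($\alpha$) A shorter proof.}
The proof in~\cite{SST} distinguishes seven ways in which the perimeter can pass through a cell. It specifies the new boundary by a drawing for each of them, and it splits the rerouted paths into so-called stretchings. We follow the perimeter by a curve that records only where it changes from one cell to another. Then only one question about a cell remains: does it have a third node on the inner side of the curve? If so we keep the cell, and if not we replace it by a path. A single property of this cut, labelled~\eqref{eq:key} below, yields the separation, the tightness of the new rendition, and the position of the pegs.

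\paragraph{($\beta$) Two corrections.}
We do not prove (I) and (II) verbatim, because they are false in that form.

First, a compass is an induced subgraph. It may therefore be forced to contain a chord of the perimeter that is drawn outside the wall, which both conclusions forbid. We call the cells responsible for this \emph{overhangs}. Theorems~\ref{thm:tilt} and~\ref{thm:reg} give all the conclusions of (I) and (II), in linear time, once some edges of overhangs are assigned to the other side of the separation. If there is no overhang, the conclusions are exactly the original ones. Theorem~\ref{thm:induced} shows that for subwalls one may instead keep the compass induced and retain the cells that the overhangs enclose.

Second, a normal wall may be drawn inside out, or may have a peg that cannot be brought to the boundary. We exclude these two defects by a hypothesis in Theorem~\ref{thm:tilt}, and we prove that no subwall has either of them.

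\paragraph{($\gamma$) Borrowed ideas.}
Rerouting along shortest paths and repairing untidy cells with tripods are both from~\cite{SST}. Following a cycle by a curve to obtain a separation goes back at least to~\cite[Lemma~5.1]{KTW}. Arnon's version of that lemma~\cite[Lemma~5.1$'$]{Arnon} already allows one extra boundary vertex per cell, and his proper cycles play the role of our curve in Theorem~\ref{thm:induced}. The connectivity of a wall without its perimeter is used in~\cite{GSW} as in our Lemma~\ref{lem:sub}. The fact that a wall meets a cell in a forest whose leaves are nodes is also used in~\cite{HJ}.

\subsection{Organization of the paper}
Section~\ref{sec:def} contains the definitions and the statements of the theorems. Section~\ref{sec:ex} gives the counterexamples. The proofs are in Section~\ref{sec:proofs} and do not depend on Section~\ref{sec:ex}. They use nothing beyond elementary plane topology.

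\section{Definitions and preliminary results}\label{sec:def}

\subsection{Preliminaries}

Graphs are finite and simple, and the input graph $G$ has $n$ vertices and $m$ edges. A \emph{circle} is a simple closed curve in the plane.

\paragraph{Walls.}
Let $r\geq3$ be odd. Start with the grid on $\{1,\dots,2r\}\times\{1,\dots,r\}$, delete the vertical edges $\{(x,y),(x,y+1)\}$ with $x+y$ odd, and delete the two vertices of degree one. The result is the \emph{elementary $r$-wall}. Its \emph{perimeter} is its outer cycle and its \emph{pegs} are its vertices of degree two. Its \emph{rows} are the $r$ paths obtained by fixing $y$. Its $i$-th \emph{column} is the path from $(2i-1,1)$ to $(2i,r)$ on which $x\in\{2i-1,2i\}$.

A \emph{wall} $W$ of \emph{height} $r$ is a subdivision of this graph, and $D(W)$ is its perimeter. Each way of presenting $W$ as such a subdivision gives a \emph{choice of pegs}. (It also determines the four corners, which we omit from the notation.) A \emph{subwall} of $W$ is a wall whose rows and columns are subpaths of rows and columns of $W$, respectively.

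\paragraph{Tilts.}
The \emph{interior} of $W$ consists of the edges not on $D(W)$ and their ends. The graph $W-V(D(W))$ is connected and contains an end of each of these edges. Two walls with the same interior are \emph{tilts} of each other.

\subsection{Renditions}

A \emph{rendition} of a graph in a closed disk $\Delta$ identifies some vertices, the \emph{nodes}, with distinct points of $\Delta$. It has finitely many \emph{cells}. These are node-free open disks in $\Delta$ whose closures are closed disks that meet one another only in nodes. The boundary of a cell $c$ contains at most three nodes, the \emph{nodes of $c$}. Each cell has a subgraph $\sigma(c)$, its \emph{flap}. The flaps are edge-disjoint and their union is the graph. The nodes in $\sigma(c)$ are exactly the nodes of $c$, and a vertex that is not a node lies in only one flap.

The rendition is \emph{tight} if
\begin{itemize}
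\item[(i)] every edge between two nodes is a flap by itself;
\item[(ii)] any two nodes of a cell are joined by a path in its flap;
\item[(iii)] each component of a flap minus its nodes is adjacent to all or none of these nodes;
\item[(iv)] no two cells whose flaps contain non-nodes have the same set of nodes;
\item[(v)] the nodes of each cell are joined by disjoint paths, one from each, to nodes on $\bd(\Delta)$.
\end{itemize}
In algorithms, a rendition is given by its flaps and the plane incidence graph of its nodes and cells, in space $\Ocal(n+m)$.

The first node on a path that starts in $\sigma(c)$ is a node of $c$. Hence a path between two nodes that uses an edge of $\sigma(c)$ contains two nodes of $c$. This gives part (a) of the following observation. Part (b) follows from (i)--(iii).

\begin{observation}\label{obs:flap}
\emph{(a)} Disjoint paths whose ends are nodes never use edges of the same flap. They can therefore be followed by disjoint curves through the cells they use.

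\emph{(b)} In a tight rendition, consider a flap that has at least two nodes and is not a single edge. It has no edge between nodes, and it contains a connected set of non-nodes adjacent to all its nodes.
\end{observation}

\subsection{Flatness pairs}

A \emph{flatness pair} $(W,\frR)$ of $G$ consists of a wall $W\subseteq G$ and the following data $\frR$:
\begin{itemize}
\item a separation $(X,Y)$ of $G$ with $V(W)\subseteq Y$, where \emph{separation} means that $X\cup Y=V(G)$ and no edge joins $X\setminus Y$ to $Y\setminus X$;
\item a choice of pegs $P$ with $P\subseteq X\cap Y\subseteq V(D(W))$;
\item a tight rendition of the \emph{compass} $G[Y]$ whose nodes on $\bd(\Delta)$ are the vertices of $X\cap Y$, in their cyclic order on $D(W)$.
\end{itemize}
A cycle of the compass is \emph{normal} if no flap contains it. A wall of the compass is \emph{normal} if its perimeter is.

\begin{observation}\label{obs:normal}
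Every cycle of $W$ is normal.
\end{observation}
\begin{proof}
The cycle has edges in two different rows. Following these rows to the left and to the right gives four disjoint paths from the cycle to $P$. A flap containing the cycle would have a node on each of them.
\end{proof}

\paragraph{Cell classification.}
Fix a normal wall $W'$ and let $D=D(W')$. The following notions are relative to $W'$. A cell $c$ is \emph{perimetric} if $\sigma(c)$ contains edges of $D$. These edges form a single path $P_c$ between two nodes of $c$, since two disjoint paths would need four nodes. The ends of the paths $P_c$ are the \emph{joints}. A node of $c$ other than the ends of $P_c$ is its \emph{third node}.

Join the ends of $P_c$ by an arc $T_c$ through $c$. These arcs form a circle $T$, the \emph{trace}. Every non-perimetric cell lies inside or outside $T$, and is called \emph{internal} or \emph{external} accordingly. The \emph{influence} of $W'$ is the union of the flaps of the cells that are not external.

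The trace divides each perimetric cell into an \emph{inner half} and an \emph{outer half}. The cell is \emph{inward} if it has a third node on the boundary of its inner half, and \emph{outward} otherwise. The outer half of an inward cell is bounded by $T_c$ and an arc of $\bd(c)$, its \emph{rim}. Thus each cell has one of four \emph{types}: internal, external, inward, or outward.

Arcs with the same ends in a closed disk are homotopic there, so exchanging them preserves winding numbers around points off that disk. This proves the following.

\begin{observation}\label{obs:side}
If one circle is obtained from another by rerouting arcs within the closures of some cells, then every point of every other cell stays on its side.
\end{observation}

The circle used in~\cite{SST} differs from $T$ only in visiting the third node of $c$ when $P_c$ does. By Observation~\ref{obs:side}, it defines the same internal and external cells.

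\paragraph{Regular pairs.}
A cell is \emph{untidy} if its flap contains two edges of $W$ that meet at a node, and \emph{tidy} otherwise. A tidy outward cell with three nodes is \emph{marginal}. The pair $(W,\frR)$ is \emph{regular} if, relative to $W$, no cell is external, marginal, or untidy.

\paragraph{Tilts of flatness pairs.}
A flatness pair $(\tilde W',\tilde\frR')$ of $G$ is a \emph{$W'$-tilt} of $(W,\frR)$ if the following hold, where the cells of $\tilde\frR'$ are classified relative to $\tilde W'$ and those of $\frR$ relative to $W'$.
\begin{itemize}
\item[(T1)] $\tilde\frR'$ has no external cell.
\item[(T2)] $\tilde W'$ is a tilt of $W'$.
\item[(T3)] $\tilde\frR'$ and $\frR$ have the same internal cells, with the same flaps.
\item[(T4)] The new compass is contained in the influence of $W'$.
\item[(T5)] Every cell of $\tilde\frR'$ that is not a cell of $\frR$ has at most two nodes.
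\end{itemize}

\paragraph{Overhangs and admissible walls.}
The remaining definitions serve the two corrections. An \emph{overhang} is an external cell whose flap is a single edge between two joints, or an outward cell with a third node that is a joint. Let $\Theta$ be the union of the trace, the rims, and the boundaries of the overhangs. An external cell is \emph{trapped} if it lies in a bounded region of the complement of $\Theta$.

A normal wall $W'$, given with a choice of pegs, is \emph{admissible} if
\begin{itemize}
\item[(A1)] every edge of its interior lies in the flap of an internal or inward cell, and
\item[(A2)] every peg is a joint or is the only peg internal to $P_c$ for some outward cell $c$.
\end{itemize}
Every subwall of $W$ is admissible for suitable pegs (Lemma~\ref{lem:sub}).

\medskip
We can now state the results. In each of them, $G$ and a flatness pair $(W,\frR)$ of $G$ are part of the input.

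\begin{theorem}\label{thm:tilt}
Given a subwall $W'$ of $W$, or any admissible wall $W'$, one can compute in $\Ocal(n+m)$ time a set $Z$ of edges of overhangs of $W'$ and a flatness pair of $G-Z$ that satisfies \emph{(T1)--(T5)}. In particular, if $W'$ has no overhang, the output is a $W'$-tilt of $(W,\frR)$.
\end{theorem}

\begin{theorem}\label{thm:reg}
One can compute in $\Ocal(n+m)$ time a set $Z$ of edges of overhangs of $W$ and a regular flatness pair of $G-Z$ that has the height of $W$ and whose compass is contained in $G[Y]$.
\end{theorem}

In both theorems the new separation $(X',Y')$ is a separation of $G$ itself, and the edges of $Z$ have both ends in $X'\cap Y'$. So these edges are merely counted with $X'$ rather than with the compass, as is possible when separations are pairs of subgraphs, as in~\cite{Chuzhoy}. The next theorem sets no edge aside.

\begin{theorem}\label{thm:induced}
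Given a subwall $W'$ of $W$, one can compute in $\Ocal(n+m)$ time a flatness pair of $G$ that satisfies \emph{(T2)}, \emph{(T3)}, and \emph{(T5)}. Its external cells are the trapped cells of $\frR$, and its compass is contained in the union of their flaps and the influence of $W'$.
\end{theorem}

\section{Why the corrections are needed}\label{sec:ex}

In all three examples, $W$ is the elementary $3$-wall, $X=P$, and $Y=V(G)$. Unless stated otherwise, every vertex is a node and every edge is a flap. Since $G$ is $2$-connected, such cells meet all the tightness conditions.

\paragraph{An overhang.}
Obtain $G$ from $W$ by adding an edge $e$ between $u=(2,1)$ and $v=(4,1)$, drawn below the first row. Let $W'=W$. The cell of $e$ is external. Every wall has at least sixteen vertices, so every flatness pair of $G$ has compass $G$. Hence (T4) cannot hold, and (I) fails.

Statement (II) fails too. A wall of $G$ is spanning, so it is elementary, bipartite, and misses exactly one edge. Two odd cycles of $G$ share only the edge $e$, so the wall is $W$. In any flatness pair, the pegs $u$ and $v$ lie on $\bd(\Delta)$, and $e$ is a flap by (i). An arc from $u$ to $v$ through its cell divides $\Delta$ in two. Since $W-\{u,v\}$ is connected and meets every edge of $W$, all perimetric cells lie on one side of this arc. So the cell of $e$ is external.

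\paragraph{A wall violating (A1).}
Draw a second elementary $3$-wall $W'$ in a bounded face of $W$, inside out, so that $D(W')$ bounds an empty disk. Join it to $W$ by two disjoint edges, without crossings. Then $W'$ is normal, but its influence is a cycle and contains no wall. So (T4) cannot hold, even after deleting edges.

\paragraph{A wall violating (A2).}
Now draw $W'$ the usual way in the lower left face of $W$. Coordinates refer to $W'$. Match $(1,1)$, $(4,1)$, and $(1,2)$ to the three pegs of $W$ on that face, without crossings. Let $p=(2,1)$, add a new vertex $p^*$, and make both adjacent to $(1,1)$, $(3,1)$, and $(3,2)$. Let this $K_{2,3}$ be one flap, with non-nodes $p$ and $p^*$. The rendition is tight.

A tilt of $W'$ within its influence equals $W'$, up to exchanging $p$ and $p^*$. Its compass contains all edges at $(3,2)$ and hence all edges at $p^*$, since neither vertex is on the perimeter. The paths $(1,1),p^*,(3,1),(4,1)$ and $p,(3,2),(2,2),(1,2)$ are disjoint and join alternating pairs of pegs. By Observation~\ref{obs:flap}(a), no rendition has these pegs on its boundary in the required order.

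\section{Proofs of Theorems~\ref{thm:tilt}, \ref{thm:reg}, and~\ref{thm:induced}}\label{sec:proofs}

Throughout, $W'$ is a normal wall with perimeter $D$ and trace $T$.

\subsection{Fences}

A \emph{fence} is a circle $K\subseteq\Delta$, bounding a closed disk $\Delta'\supseteq T$, such that all nodes on $K$ are joints and every cell $c$ met by $K$ is outward and satisfies $K\cap c=T\cap c$. The cells met by $K$ are \emph{cut}, and the cells contained in $\Delta'$ are \emph{kept}. All other cells are external.

The main example is the \emph{inner fence}, obtained from $T$ by replacing $T_c$ with the rim of $c$ for every inward cell $c$. This adds the outer halves of the inward cells to the disk bounded by $T$. So the inner fence passes through all joints, keeps exactly the internal and inward cells, and cuts the outward ones.

For any fence $K$, let $S$ be the set of nodes on $K$ and let $H$ be the union of the flaps of the kept cells. We claim:
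\begin{equation}\label{eq:key}
\text{If $v\in V(H)\setminus S$, then $v\notin X$ and all edges of $G$ at $v$ belong to $H$.}\tag{$*$}
\end{equation}
If $v$ is not a node, this holds because $v$ lies in only one flap and $X\cap Y$ consists of nodes. If $v$ is a node, it lies in the interior of $\Delta'$, so it is not on $\bd(\Delta)$ and $v\notin X$. Now let $c$ be a cell that is not kept. Then $c\setminus\Delta'$ is either all of $c$ or the outer half of an outward cell. In both cases its closure contains all nodes of $c$, so $v$ is not one of them. This proves~\eqref{eq:key}.

Given a choice of pegs for $W'$, we say that $K$ \emph{fits} $W'$ if
\begin{itemize}
\item[(F1)] the interior of $W'$ is contained in $H$, and
\item[(F2)] every peg is in $S$ or is the only peg internal to $P_c$ for some cut cell $c$.
\end{itemize}
Thus $W'$ is admissible exactly when the inner fence fits it.

\subsection{The main lemma}

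\begin{lemma}\label{lem:main}
Given a fence that fits $W'$, one can compute in $\Ocal(n+m)$ time an edge set $Z$ and a flatness pair $(\tilde W',\tilde\frR')$ of $G-Z$, with separation $(X',Y')$, such that:
\begin{enumerate}
\item $\tilde W'$ is a tilt of $W'$, and $X'\cap Y'$ consists of joints of $\tilde W'$.
\item The cells of $\tilde\frR'$ are the kept cells, with their old flaps and types, and new perimetric cells. A new cell has two nodes, and its flap is an edge from the flap of a cut cell.
\item Every edge of $Z$ has both ends in $X'\cap Y'$ and belongs to an overhang that is not kept.
\end{enumerate}
\end{lemma}

\begin{proof}
For each cut cell $c$, let $Q_c$ be a shortest path in $\sigma(c)$ that joins the ends of $P_c$ and avoids the third node, if there is one. By Observation~\ref{obs:flap}(b), $Q_c$ exists and has an internal vertex whenever $P_c$ does. Its ends are in $S$, and its internal vertices lie in no other flap. With unions taken over the cut cells, set
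\[
H'=H\cup\bigcup Q_c,\qquad S'=S\cup\bigcup V(Q_c),
\]
\[
Y'=V(H'),\qquad X'=(V(G)\setminus Y')\cup S',\qquad Z=E(G[Y'])\setminus E(H').
\]

\emph{The separation.}
We have $X'\cap Y'=S'$ and $Y'\setminus X'=V(H)\setminus S$. By~\eqref{eq:key}, $(X',Y')$ is a separation of $G$ and every $e\in Z$ has both ends in $S'$. If both are in $S$, then $e$ is a flap by (i). Its cell is neither kept nor cut, as $e\notin E(H')$, so it is an external overhang. Otherwise one end of $e$ is internal to some $Q_c$, and $e$ lies in $\sigma(c)$. Since $Q_c$ is shortest, the other end is not on $Q_c$. So it is the third node of $c$ and lies in $S$, which makes $c$ an overhang. This proves item~3.

\emph{The wall.}
Let $c$ be a cut cell. The internal vertices of $P_c$ are not joints, and their edges on $D$ are not in $H$. By~\eqref{eq:key} they are not in $H$, so by (F1) they have degree two in $W'$. By (F2), at most one of them is a peg. Replace $P_c$ by $Q_c$, and move that peg, if any, to an internal vertex of $Q_c$. Doing this for all cut cells gives a tilt $\tilde W'\subseteq H'$ of $W'$. Its pegs lie in $S'$, and $S'$ lies on its perimeter.

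\emph{The rendition.}
Retain the nodes in $\Delta'$ and the kept cells. For each cut cell $c$, place the internal vertices of $Q_c$ in order on $T_c$, as new nodes. Give each edge of $Q_c$ its own thin cell in the inner half of $c$. This is a rendition of $H'=(G-Z)[Y']$ in $\Delta'$, and its set of boundary nodes is $S'$. As $T$ is a circle in $\Delta'$, these nodes have the same cyclic order on $K$ as on $T$, which is their order on $D(\tilde W')$. At each of them the new perimeter changes flap, which completes item~1. The trace of $\tilde W'$ can be chosen to differ from $T$ only within cut cells, so item~2 follows from Observation~\ref{obs:side}.

\emph{Tightness.}
Each new flap is an edge between two boundary nodes, so (i)--(iv) are inherited and (v) is trivial for new cells. For a kept cell, take the paths to $X\cap Y$ given by (v) in $\frR$. By~\eqref{eq:key}, each of them reaches $S$ and stays in $H$ until it does. Stopping the paths there proves (v).

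The construction needs one search of the incidence graph and one breadth-first search in the flap of each cut cell. The flaps are edge-disjoint, so this takes linear time.
\end{proof}

\subsection{Subwalls}

Subwalls are normal by Observation~\ref{obs:normal}. We now check that the main lemma applies to them.

\begin{lemma}\label{lem:sub}
Every subwall $W'$ of $W$ has a choice of pegs, computable in linear time, for which every fence fits $W'$.
\end{lemma}

\begin{proof}
We choose the pegs so that there are pairwise disjoint paths $R_p\subseteq W$, one from each peg $p$ to $P$, with $R_p$ meeting $W'$ only in $p$.

First let $p$ be an end of a row of $W'$. If $W'$ continues past $p$ along the same row of $W$, move $p$ to the vertex where $W'$ leaves that row. A column meets each row in a single subpath, so each row of $W'$ is now the whole intersection of $W'$ with a row of $W$. Let $R_p$ continue along this row to its end.

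Every other peg $p$ lies on the first or last row of $W'$, between two vertical edges of $W$ that leave the row in the same direction. By parity, some vertex between these edges belongs to $P$ or has a vertical edge leading away from $W'$. Move $p$ there. In the first case $R_p$ is trivial. In the second, $R_p$ follows the column of that edge to the first or last row of $W$, and then, unless it is already in $P$, goes right to the next vertex of $P$. On each side of $W'$ these paths use distinct columns, so all the paths $R_p$ are disjoint.

Now fix a fence. Note that a vertex of $D$ outside $V(H)\cup S$ is internal to $P_c$ for some cut cell $c$.

\emph{Proof of (F2).}
The path $R_p$ ends in $X$, and only its first vertex can be in $S$. By~\eqref{eq:key}, it avoids $V(H)\setminus S$, and so it has no edge in $H$. Hence a peg $p\notin S$ is internal to $P_c$ for some cut cell $c$. The first node on $R_p$ is a node of $c$ other than the ends of $P_c$, so it is the third node. As the paths $R_p$ are disjoint, no other peg is internal to $P_c$.

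\emph{Proof of (F1).}
The graph $W'-V(D)$ is connected and avoids $S$. If it meets $H$, then (F1) follows from~\eqref{eq:key}. Suppose it does not. The interior edges of the second row of $W'$ then form a path $M$ with no edge in $H$ that meets $D$ exactly in its ends $a$ and $b$. Each of the two $a$--$b$ paths of $D$ contains at least five pegs. So we can choose pegs $p$ and $q$ such that $a,p,b,q$ occur on $D$ in this order, with at least two further pegs between any two consecutive ones.

None of these four vertices is in $V(H)\setminus S$. So each is in $S$ or internal to $P_c$ for a cut cell $c$. In the latter case, extend the path $M$, $R_p$, or $R_q$ from it along $P_c$ to $S$, always in the same direction around $D$. By (F2), an extension passes at most one peg before it stops, so the extensions are disjoint. They end in nodes $a',p',b',q'$ that occur on $K$ in this order.

The three extended paths are disjoint, end in nodes, and have no edge in $H$. By Observation~\ref{obs:flap}(a), we can follow them by disjoint curves that cross each cell $c$ within $c\setminus\Delta'$. Join the ends of $R_p$ and $R_q$ in $P$ by an arc outside $\Delta$. We obtain disjoint curves from $a'$ to $b'$ and from $p'$ to $q'$ that avoid the interior of $\Delta'$. This contradicts the Jordan curve theorem.
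\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
The inner fence fits $W'$, by assumption or by Lemma~\ref{lem:sub}. Apply Lemma~\ref{lem:main} to it. Item~1 gives (T2). The kept cells are the internal and inward ones, so item~2 gives (T1), (T3), (T4), and (T5). Item~3 gives the claims about $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Apply Lemmas~\ref{lem:sub} and~\ref{lem:main} to $W'=W$ and the inner fence. The resulting pair $(\tilde W',\tilde\frR')$ has the required height and compass. It has no external cell and no outward cell with three nodes, and all its boundary nodes, including the pegs, are joints. It remains to make the cells tidy. We do so by changing only the wall.

Let $c$ be untidy at a node $z$, and let $F$ be the graph formed by the edges of the wall in $\sigma(c)$. By Observation~\ref{obs:normal}, $F$ is a forest. Its leaves are nodes, because a non-node of $F$ has all its wall edges in $F$. As $z$ is not a leaf, $F$ is a path through $z$ between the other two nodes $x$ and $y$ of $c$. No internal vertex of $F$ is a peg, since the two edges at a peg lie in different flaps. Among the internal vertices, only $z$ can have degree three in the wall.

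By Observation~\ref{obs:flap}(b), a search in $\sigma(c)$ finds a tree whose leaves are exactly $x$, $y$, and $z$. If $z$ has degree three in the wall, replace $F$ by this tree, whose branch vertex takes over the role of $z$. Otherwise replace $F$ by the $x$--$y$ path of the tree. The result is a wall with the same height and pegs. The cell $c$ is now tidy, and the wall edges in other flaps are unchanged. The new perimeter crosses $\sigma(c)$ if and only if the old one did, and between the same two nodes. So the joints and the trace are unchanged. Hence $\tilde\frR'$ forms a flatness pair with the new wall, and all cells keep their types.

Treating each untidy cell once takes linear time in total and yields a regular pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
The set $\Theta$ is a loopless plane multigraph whose vertices are the joints, and $T$ is a Hamiltonian cycle of it. So its unbounded face is bounded by a circle $K$, which a face traversal finds in linear time. The disk bounded by $K$ contains $\Theta$, and with it all inward cells and all overhangs. The only edges of $\Theta$ that meet cells are the arcs $T_c$. Therefore $K$ is a fence, and the external cells it keeps are the trapped ones. Apply Lemmas~\ref{lem:sub} and~\ref{lem:main}. Every overhang is kept, so $Z=\emptyset$ by item~3. The other claims follow from items~1 and~2.
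\end{proof}

\end{document}
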